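\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\gep}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\one}{\mathbf{1}}

\title[Stability of vehicle trajectories]{A short proof of the stability of vehicle trajectories in traffic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dashti and Duong that vehicle trajectories in the Lighthill--Whitham--Richards model are H\"older continuous with respect to the initial density and the flux function. The proof rests on one observation: if all the traffic behind a vehicle is erased, what remains is still an entropy solution. The classical $L^1$ estimates, applied to two solutions truncated in this way, bound the distance between the vehicles. The argument needs no approximation scheme and no concavity of the flux, and it improves the H\"older exponent from $1/2$ to $1$. Examples show that the original statements need a restriction on the starting point and, for the constant given in the flux estimate, on the size of the perturbation.
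\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Traffic flow and vehicle trajectories}
We study the conservation law
\begin{equation}\label{scl}
\partial_t\rho+\partial_x f(\rho)=0,\qquad f(\rho)=\rho\,w(\rho),\qquad x\in\R,\ t>0,
\end{equation}
with initial density $\rho(\cdot,0)=\rho_0$. This is the model of road traffic due to Lighthill and Whitham \cite{LW55} and Richards \cite{Ric56}. The unknown $\rho\in[0,1]$ is the density of cars. Their speed $w$ is a non-increasing function with $w(1)=0$ and with Lipschitz constant $L_w=\|w\|_{\Lip}$. A car that is at $x_0$ at time $t_0$ moves according to
\begin{equation}\label{ode}
\dot z(t)=w(\rho(z(t),t)),\qquad z(t_0)=x_0 .
\end{equation}
Because $\rho$ develops shocks, \eqref{ode} is understood in the sense of Filippov \cite{Fil88}.

With a view to Bayesian inverse problems in which a single car is observed, Dashti and Duong \cite{DD23} estimated the dependence of $z$ on $\rho_0$ and on $w$. They take strictly decreasing speeds, strictly concave fluxes, times $0<t_0<T$, and data in $BV(\R;[m,1])$ with $m>0$. Their main result has two parts. In both, $\bar z$ is the trajectory of the perturbed problem that starts from the same point as $z$.

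\smallskip
\noindent\textbf{(A)} \cite[Theorem 3.3]{DD23}. If $\rho_0$ is replaced by $\bar\rho_0$, where $\rho_0-\bar\rho_0$ has norm at most $\gep$ in $L^1\cap L^\infty([-2L_wT,3L_wT])$, then $\|z-\bar z\|_{L^\infty([t_0,T])}\le C_\rho\sqrt\gep$, with
\begin{equation}\label{Crho}
C_\rho=1+(T-t_0)\Big(1+\frac2m\Big)L_w+\frac{\TV(\rho_0)+\TV(\bar\rho_0)}{m}.
\end{equation}

\noindent\textbf{(B)} \cite[Theorem 3.5]{DD23}. If $w$ is replaced by $\bar w$, where $\|w-\bar w\|_{\Lip}\le\gep$, then $\|z-\bar z\|_{L^\infty([t_0,T])}\le C_w\sqrt\gep$, with
\begin{equation}\label{Cw}
C_w=1+2(T-t_0)\Big(1+\frac2m\Big)L_w+\frac{2\,\TV(\rho_0)}{m}.
\end{equation}

The proof in \cite{DD23} follows the two cars through front tracking approximations, estimates the error produced at each large shock, and sums these errors. The passage to the limit requires a separate convergence theorem for trajectories, which relies on the structure theory of Bressan and LeFloch \cite{BL99}.

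\subsection{Our contributions}
We replace this analysis by one lemma and two classical inequalities.

\begin{itemize}
\item Lemma \ref{lem:cut} states that $\rho\,\one_{\{x>z(t)\}}$ is again an entropy solution. The ideas behind it are old. Vehicle paths are level curves of the cumulative vehicle count of Moskowitz and Newell \cite{New93}, so no mass crosses them; see \cite{Gus16} for a version of this fact for continuity equations. Our verification combines the Filippov inclusion with the Rankine--Hugoniot condition, as Dafermos \cite{Daf77} did for generalised characteristics; compare also \cite[Lemma 3.2]{DD23}. That the rear of a platoon is a shock against vacuum is familiar from kinematic wave theory. That a driver is unaffected by the cars behind is built into the follow-the-leader approximations of \eqref{scl}, see \cite{DFR15,CGM26}.

\item Between two cars, one truncated density is zero and the other is at least $m$. Their $L^1$ distance is therefore at least $m|z-\bar z|$, and the estimates of Kruzhkov \cite{Kru70} and Lucier \cite{Luc86} give Lipschitz versions of (A) and (B). These are Theorems \ref{thm:ini} and \ref{thm:flux}. For a fixed entropy solution, the well-posedness of \eqref{ode} and the dependence on the starting point were studied by Colombo and Marson \cite{CM03} and by Fjordholm, M{\ae}hlen and {\O}rke \cite{FMO23}. We do not use those results, nor any result of \cite{DD23}. We know of no earlier proof of (A) and (B) other than the original one.
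\end{itemize}

Three points in the statements of \cite{DD23} need care. First, the data there are also required to lie in $L^1(\R)$. This is incompatible with $\rho_0\ge m$, and we drop it.

Second, (A) places no condition on $x_0$, although its proof takes the cars to lie in $[0,L_wT]$. We prove (A), with the constant \eqref{Crho} and for every $\gep$, whenever
\begin{equation}\label{range}
-L_w(2T-t_0)\le x_0\le L_w(T+t_0).
\end{equation}
This range includes all $|x_0|\le L_wT$. Outside it (A) is false in general (Remark \ref{rem:window}), and our estimate holds with an interval that moves with $x_0$.

Third, (B) with the constant \eqref{Cw} is false without a restriction on $\gep$. We prove it for $\gep\le(2T)^{-2}$, a threshold of the right order (Remark \ref{rem:flux}), and for all $\gep\le1$ with a corrected constant.

\subsection{Organisation of the paper}
Section \ref{sec:basic} collects the definitions and the two classical estimates, and proves the truncation lemma. Section \ref{sec:stab} contains the stability theorems. The remarks that follow them are not used in the proofs.

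\section{Entropy solutions and the vehicle trajectories}\label{sec:basic}

\subsection{Basic notions and classical estimates}
Throughout, $0\le t_0<T$, and every speed function satisfies the following condition.

\begin{assumption}\label{as:w}
The function $w:[0,1]\to\R$ is Lipschitz continuous and non-increasing, and $w(1)=0$.
\end{assumption}

If $g$ is Lipschitz on $[0,1]$ and $g(1)=0$, then $|g(r)|\le(1-r)\|g\|_{\Lip}$, and hence $|(rg(r))'|\le\|g\|_{\Lip}$ almost everywhere. For two speeds $w,\bar w$ with fluxes $f,\bar f$, this gives
\begin{equation}\label{lip}
0\le w\le L_w,\qquad \|f\|_{\Lip}\le L_w,\qquad \|f-\bar f\|_{\Lip}\le\|w-\bar w\|_{\Lip}.
\end{equation}
For $k,r\in[0,1]$ we set
\[
\eta_k(r)=\max\{r,k\}-k,\qquad q_k(r)=f(\max\{r,k\})-f(k).
\]
These functions are continuous and vanish at $r=0$. Moreover $\eta_0(r)=r$ and $q_0=f$.

\begin{definition}[Entropy solution]
A function $v\in C([s,T];L^1_{\rm loc}(\R))$ with values in $[0,1]$ is an entropy solution of \eqref{scl} on $[s,T]$ if
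\begin{equation}\label{entropy}
\iint\big(\eta_k(v)\,\phi_t+q_k(v)\,\phi_x\big)\ud x\ud t\ge0
\end{equation}
for all $k\in[0,1]$ and all $0\le\phi\in C_c^\infty(\R\times(s,T))$, with equality when $k=0$.
\end{definition}

The case $k=0$ says that $v$ is a weak solution. Since $|r-k|=2\eta_k(r)-(r-k)$, the definition is equivalent to that of Kruzhkov. By mollification, $\phi$ may be any non-negative Lipschitz function with compact support in $\R\times(s,T)$. We write $v(t)$ for $v(\cdot,t)$.

We need two textbook results. For Lipschitz fluxes they are treated in \cite[Chapter 6]{Bre00} and \cite[Chapter 2]{HR15}, respectively.

\begin{theorem}[Kruzhkov \cite{Kru70}]\label{thm:K}
Each $\rho_0\in BV(\R;[0,1])$ is the initial value of a unique entropy solution $\rho$, and
\[
\inf\rho_0\le\rho(t)\le\sup\rho_0,\qquad \TV(\rho(t))\le\TV(\rho_0).
\]
Any two entropy solutions $v,\bar v$ on $[s,T]$ satisfy, for $a\le b$ and $s\le t\le T$,
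\begin{equation}\label{K}
\int_a^b|v(t)-\bar v(t)|\ud x\le\int_{a-L_w(t-s)}^{b+L_w(t-s)}|v(s)-\bar v(s)|\ud x .
\end{equation}
\end{theorem}

\begin{theorem}[Lucier \cite{Luc86}]\label{thm:L}
Let $v,\bar v$ be entropy solutions on $[s,T]$ for the fluxes $f,\bar f$, with $v(s),\bar v(s)\in L^1\cap BV(\R)$. Then, for $s\le t\le T$,
\begin{equation}\label{L}
\|v(t)-\bar v(t)\|_{L^1}\le\|v(s)-\bar v(s)\|_{L^1}+(t-s)\,\|f-\bar f\|_{\Lip}\,\TV(v(s)).
\end{equation}
\end{theorem}

\subsection{Truncation along a trajectory}
Let $\rho$ be the entropy solution with datum $\rho_0\in BV(\R;[0,1])$. Each $\rho(t)$ has bounded variation, so it has one-sided limits at every point.

\begin{definition}[Trajectory]\label{def:F}
A trajectory of $\rho$, or Filippov solution of \eqref{ode}, is an absolutely continuous function $z:[t_0,T]\to\R$ with $z(t_0)=x_0$ such that, for almost every $t$, the value $\dot z(t)$ lies in the closed interval with endpoints $w(\rho^-(t))$ and $w(\rho^+(t))$. Here $\rho^\pm(t)=\rho(z(t)\pm,t)$.
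\end{definition}

Trajectories exist because $w(\rho)$ is bounded and measurable \cite{Fil88}. By \eqref{lip} they satisfy $0\le\dot z\le L_w$.

\begin{lemma}\label{lem:cut}
If $z$ is a trajectory of $\rho$, then $u=\rho\,\one_{\{x>z(t)\}}$ is an entropy solution of \eqref{scl} on $[t_0,T]$.
\end{lemma}

\begin{proof}
Continuity of $u$ in time follows from that of $\rho$ and $z$. For $h>0$ let $\chi^+_h(\cdot,t)$ rise linearly from $0$ to $1$ on $[z(t),z(t)+h]$, and equal $0$ to the left and $1$ to the right of this interval. Define $\chi_h^-$ in the same way with $[z(t)-h,z(t)]$. Both functions are Lipschitz, and $\partial_t\chi_h^\pm=-\dot z\,\partial_x\chi_h^\pm$. Inequality \eqref{entropy} for $\rho$, tested with $\phi\chi_h^\pm$ where $0\le\phi\in C_c^\infty(\R\times(t_0,T))$, reads
\[
\iint\chi_h^\pm\big(\eta_k(\rho)\phi_t+q_k(\rho)\phi_x\big)\ud x\ud t
\ge\iint\big[\dot z\,\eta_k(\rho)-q_k(\rho)\big]\,\phi\,\partial_x\chi_h^\pm\ud x\ud t .
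\]
Let $h\to0$. Since $\eta_k(0)=q_k(0)=0$, dominated convergence gives
\begin{equation}\label{balance}
\iint\big(\eta_k(u)\phi_t+q_k(u)\phi_x\big)\ud x\ud t
\ge\int\big[\dot z\,\eta_k(\rho^\pm)-q_k(\rho^\pm)\big]\,\phi(z(t),t)\ud t
\end{equation}
for either choice of sign, with equality when $k=0$.

Take $k=0$. The left-hand side does not depend on the sign, so
\[
\rho^+\big(\dot z-w(\rho^+)\big)=\rho^-\big(\dot z-w(\rho^-)\big)\qquad\text{for almost every }t.
\]
By Definition \ref{def:F} the product of these two equal numbers is non-positive. Hence both vanish, and $u$ is a weak solution.

Now take $k>0$ and the sign $+$. If $\rho^+\le k$, the bracket in \eqref{balance} is zero. If $\rho^+>k$, then $\dot z=w(\rho^+)$ by the previous step, and the bracket equals
\[
w(\rho^+)(\rho^+-k)-\rho^+w(\rho^+)+k\,w(k)=k\big(w(k)-w(\rho^+)\big)\ge0 .
\]
Thus $u$ satisfies \eqref{entropy}.
\end{proof}

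\section{Lipschitz and H\"older stability of vehicle trajectories}\label{sec:stab}

\subsection{Stability with respect to the initial field}
We fix $w$ and perturb the initial density. The relevant stretch of road is
\[
I=[\,x_0-L_wt_0,\ x_0+L_w(2T-t_0)\,].
\]

\begin{theorem}\label{thm:ini}
Let $\rho,\bar\rho$ be the entropy solutions with data $\rho_0,\bar\rho_0\in BV(\R;[m,1])$, where $m>0$, and suppose that $\|\rho_0-\bar\rho_0\|_{L^1(I)}\le\gep$. Let $z,\bar z$ be trajectories of $\rho,\bar\rho$ with $z(t_0)=\bar z(t_0)=x_0$. Then, with $C_\rho$ as in \eqref{Crho},
\[
\|z-\bar z\|_{L^\infty([t_0,T])}\le\min\Big\{\frac{\gep}{m},\ L_w(T-t_0)\Big\}\le C_\rho\sqrt\gep .
\]
\end{theorem}

Condition \eqref{range} says precisely that $I\subset[-2L_wT,3L_wT]$, so the theorem contains (A). The choice $\bar\rho_0=\rho_0$ shows that the trajectory is unique.

\begin{proof}
Let $u=\rho\,\one_{\{x>z(t)\}}$ and $\bar u=\bar\rho\,\one_{\{x>\bar z(t)\}}$. Fix $t\in[t_0,T]$ and put $\ell=L_w(t-t_0)$. Both $z(t)$ and $\bar z(t)$ lie in $[x_0,x_0+\ell]$, so their distance is at most $L_w(T-t_0)$. Between these two points, one of $u(t),\bar u(t)$ is zero and the other is at least $m$.

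By Lemma \ref{lem:cut} we may apply \eqref{K} to $u,\bar u$ on $[t_0,t]$; at time $t_0$ both vanish to the left of $x_0$. We then apply \eqref{K} to $\rho,\bar\rho$ on $[0,t_0]$. This yields
\begin{align*}
m\,|z(t)-\bar z(t)|&\le\int_{x_0}^{x_0+\ell}|u(t)-\bar u(t)|\ud x\\
&\le\int_{x_0}^{x_0+2\ell}|\rho(t_0)-\bar\rho(t_0)|\ud x
\le\int_I|\rho_0-\bar\rho_0|\ud x\le\gep ,
\end{align*}
and the first inequality follows. The minimum of two non-negative numbers is at most their geometric mean, which here is $\sqrt{c\,\gep}$ with $c=L_w(T-t_0)/m$. Since $\sqrt c\le1+c\le C_\rho$, the second inequality holds too.
\end{proof}

\begin{remark}\label{rem:window}
Neither end of $I$ can be moved inwards by an amount independent of $m$. Take $w(r)=1-r$, so that $L_w=1$.

(i) Let $a>x_0-t_0$, $\rho_0\equiv m$ and $\bar\rho_0=m+m\one_{(-\infty,a)}$. Then $\bar\rho=2m$ in the region $x<a+(1-4m)t$, which contains $(x_0,t_0)$ if $m$ is small. The two cars set off at different speeds, although the data agree on $[a,\infty)$.

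(ii) Let $0<\delta<(T-t_0)/2$, $a=x_0+T-t_0-2\delta$ and $b=x_0+2T-t_0-3\delta$. Let $\rho_0$ equal $m$ to the left of $a$ and $1$ to the right, and obtain $\bar\rho_0$ by lowering it to $1/2$ on $(b,\infty)$. For small $m$, both cars stop at the rear of the jam at time $T-2\delta+O(m)$. The car $z$ stays there. The rarefaction issuing from $b$, whose left edge has speed $-1$, restarts $\bar z$ at time $T-\delta+O(m)<T$. Thus $z\ne\bar z$, although the data agree on $(-\infty,b]$.

If \eqref{range} fails, one of these examples gives data that agree on $[-2T,3T]$ but have different trajectories, which contradicts (A).
\end{remark}

\subsection{Stability with respect to the flux function}
We now fix $\rho_0$ and perturb the speed.

\begin{theorem}\label{thm:flux}
Let $w,\bar w$ satisfy Assumption \ref{as:w} and $\|w-\bar w\|_{\Lip}\le\gep$. Let $\rho,\bar\rho$ be the corresponding entropy solutions with the same datum $\rho_0\in BV(\R;[m,1])$, where $m>0$, and let $z,\bar z$ be their trajectories with $z(t_0)=\bar z(t_0)=x_0$. Then, with $C_w$ as in \eqref{Cw},
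\[
\|z-\bar z\|_{L^\infty([t_0,T])}\le T\Big(2+\frac{3\,\TV(\rho_0)}{m}\Big)\gep\le2TC_w\,\gep .
\]
In particular, the left-hand side is at most $C_w\sqrt\gep$ if $\gep\le(2T)^{-2}$, and at most $2TC_w\sqrt\gep$ if $\gep\le1$.
\end{theorem}

The argument is the same as before, with \eqref{L} in place of \eqref{K}, once the datum has been made integrable.

\begin{proof}
Let $\mu=\inf\rho_0\ge m$, and let $v,\bar v$ be the entropy solutions for $f,\bar f$ with datum $v_0=\rho_0\one_{[-R,R]}$. Since $\sup\rho_0\le\mu+\TV(\rho_0)$,
\begin{equation}\label{tv}
\TV(v_0)\le\TV(\rho_0)+2\sup\rho_0\le2\mu+3\,\TV(\rho_0).
\end{equation}
Let $J$ be a bounded open interval containing the ranges of $z$ and $\bar z$. By \eqref{K}, for large $R$ we have $v=\rho$ and $\bar v=\bar\rho$ on $J\times[0,T]$. So $v,\bar v\ge\mu$ there, and $z,\bar z$ are trajectories of $v,\bar v$.

By Lemma \ref{lem:cut}, $u=v\,\one_{\{x>z(t)\}}$ and $\bar u=\bar v\,\one_{\{x>\bar z(t)\}}$ are entropy solutions for $f$ and $\bar f$. By \eqref{K}, $v(t_0)$ and $\bar v(t_0)$ have compact support. Truncating such a function to a half-line does not increase its variation, so $\TV(u(t_0))\le\TV(v_0)$. We apply \eqref{L} to $u,\bar u$ on $[t_0,t]$ and then to $v,\bar v$ on $[0,t_0]$. With \eqref{lip} this gives
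\begin{align*}
\mu\,|z(t)-\bar z(t)|&\le\|u(t)-\bar u(t)\|_{L^1}\\
&\le\|v(t_0)-\bar v(t_0)\|_{L^1}+(t-t_0)\,\gep\,\TV(v_0)\le t\,\gep\,\TV(v_0).
\end{align*}
Dividing by $\mu$ and using \eqref{tv} proves the first inequality. The others follow from \eqref{Cw}.
\end{proof}

\begin{remark}\label{rem:flux}
With the constant \eqref{Cw}, a restriction of the form $\gep\le CT^{-2}$ cannot be avoided. For $0<\gep<1$ take
\[
w(r)=1-r,\qquad \bar w(r)=(1-r)(1+\gep r).
\]
Both speeds decrease strictly from $1$ to $0$, both fluxes are strictly concave, and $\|w-\bar w\|_{\Lip}=\gep$. Let $x_0=0$, $0<t_0\le4/\gep$ and $T=t_0+1$. Let $\rho_0$ jump from $m=1/2$ to $1$ at the point $(\frac12+\frac\gep4)t_0$. Then $C_w=13$.

Each solution is a single shock, of speed $-\frac12$ for $\rho$ and $-\frac12-\frac\gep4$ for $\bar\rho$. At time $t_0$ these shocks are at $\gep t_0/4$ and at $0$, respectively. Hence $\bar z\equiv0$, while $z$ travels at speed $1/2$ until it meets the shock, and $z(T)=\gep t_0/8$. This exceeds $C_w\sqrt\gep$ whenever $(104/t_0)^2<\gep\le4/t_0$, a non-empty range for large $t_0$.
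\end{remark}

\begin{remark}
At the price of quoting Hamilton--Jacobi theory, the total variation can be removed from Theorem \ref{thm:flux}. For data in $L^1\cap BV$, the primitive $V(x,t)=\int_{-\infty}^xv(y,t)\ud y$ of an entropy solution is the viscosity solution of $V_t+f(V_x)=0$ \cite{KR02}. The functions $\bar V\pm t\|f-\bar f\|_{L^\infty}$ are a supersolution and a subsolution of this equation. Put $\|g\|_*=\sup_{a<b}|\int_a^bg\ud x|$, so that $\|v(t)-\bar v(t)\|_*$ is the oscillation of $V(t)-\bar V(t)$. The comparison principle \cite{CL83} then gives
\[
\|v(t)-\bar v(t)\|_*\le\|v(s)-\bar v(s)\|_*+2(t-s)\|f-\bar f\|_{L^\infty}.
\]
Truncation to a half-line does not increase $\|\cdot\|_*$, so this inequality can replace \eqref{L} in the proof above. Since $|f(r)-\bar f(r)|\le r(1-r)\gep\le\gep/4$, we obtain
\[
\|z-\bar z\|_{L^\infty([t_0,T])}\le\frac{T\gep}{2m}.
\]
If the maximal speed is normalised by $w(0)=1$, then $L_w\ge1$. In that case (B) holds for all $\gep\le1$ once $T-t_0$ is replaced by $T$ in \eqref{Cw}, and with \eqref{Cw} unchanged if $t_0\le7T/8$.
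\end{remark}

\begin{thebibliography}{CGM26}

\bibitem[BL99]{BL99} A. Bressan and P. G. LeFloch. Structural stability and regularity of entropy solutions to hyperbolic systems of conservation laws. \emph{Indiana Univ. Math. J.}, 48:43--84, 1999.

\bibitem[Bre00]{Bre00} A. Bressan. \emph{Hyperbolic Systems of Conservation Laws: The One-Dimensional Cauchy Problem}. Oxford University Press, 2000.

\bibitem[CGM26]{CGM26} R. M. Colombo, G. Guerra, and F. Marcellini. Existence and uniqueness of solutions through micro-macro limits in general traffic models. arXiv:2612.13121, 2026.

\bibitem[CL83]{CL83} M. G. Crandall and P.-L. Lions. Viscosity solutions of Hamilton--Jacobi equations. \emph{Trans. Amer. Math. Soc.}, 277:1--42, 1983.

\bibitem[CM03]{CM03} R. M. Colombo and A. Marson. A H\"older continuous ODE related to traffic flow. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 133:759--772, 2003.

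\bibitem[Daf77]{Daf77} C. M. Dafermos. Generalized characteristics and the structure of solutions of hyperbolic conservation laws. \emph{Indiana Univ. Math. J.}, 26:1097--1119, 1977.

\bibitem[DD23]{DD23} M. Dashti and D.-L. Duong. Stability of particle trajectories of scalar conservation laws and applications in Bayesian inverse problems. arXiv:2307.14536, 2023.

\bibitem[DFR15]{DFR15} M. Di Francesco and M. D. Rosini. Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit. \emph{Arch. Ration. Mech. Anal.}, 217:831--871, 2015.

\bibitem[Fil88]{Fil88} A. F. Filippov. \emph{Differential Equations with Discontinuous Righthand Sides}. Kluwer, 1988.

\bibitem[FM{\O}23]{FMO23} U. S. Fjordholm, O. H. M{\ae}hlen, and M. C. {\O}rke. The particle paths of hyperbolic conservation laws. arXiv:2306.10885, 2023.

\bibitem[Gus16]{Gus16} N. A. Gusev. On the one-dimensional continuity equation with a nearly incompressible vector field. arXiv:1610.08848, 2016.

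\bibitem[HR15]{HR15} H. Holden and N. H. Risebro. \emph{Front Tracking for Hyperbolic Conservation Laws}. Springer, second edition, 2015.

\bibitem[KR02]{KR02} K. H. Karlsen and N. H. Risebro. A note on front tracking and the equivalence between viscosity solutions of Hamilton--Jacobi equations and entropy solutions of scalar conservation laws. \emph{Nonlinear Anal.}, 50:455--469, 2002.

\bibitem[Kru70]{Kru70} S. N. Kruzhkov. First order quasilinear equations in several independent variables. \emph{Math. USSR-Sb.}, 10:217--243, 1970.

\bibitem[Luc86]{Luc86} B. J. Lucier. A moving mesh numerical method for hyperbolic conservation laws. \emph{Math. Comp.}, 46:59--69, 1986.

\bibitem[LW55]{LW55} M. J. Lighthill and G. B. Whitham. On kinematic waves. II. A theory of traffic flow on long crowded roads. \emph{Proc. Roy. Soc. London Ser. A}, 229:317--345, 1955.

\bibitem[New93]{New93} G. F. Newell. A simplified theory of kinematic waves in highway traffic, part I: General theory. \emph{Transportation Res. Part B}, 27:281--287, 1993.

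\bibitem[Ric56]{Ric56} P. I. Richards. Shock waves on the highway. \emph{Operations Res.}, 4:42--51, 1956.

\end{thebibliography}
\end{document}
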